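# Shortest Fluxes and Irreducible Densities for Conservation Laws of Nonlinear Partial Differential Equations in Multi-dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

The direct method for polynomial conservation laws builds a candidate density, fixes its coefficients with the Euler operator, and obtains the flux from the homotopy operator. That flux can be exponentially longer than necessary, and the known ways to shorten it are heuristic.

We determine the complexity of finding a flux with the fewest terms. For fixed degree and dimension, a shortest flux, with $\ell$ terms, is computed in time $2^{O(\ell)}$ times a polynomial. Under the Exponential Time Hypothesis the exponent cannot be lowered to $o(\ell)$. The problem is strongly NP-hard already for quadratic scalar equations in two space dimensions.

Polynomial time suffices for a flux with at most $4\ell$ terms in the quadratic case. For any fixed degree it suffices for $O(\ell^3)$ terms in 2D and $O(\ell^4)$ terms in 3D, whatever the order of the derivatives. We also give a divergence test whose cost is polynomial in the dimension, and an explicit monomial basis for densities modulo divergences in up to three dimensions. The method is illustrated with the Zakharov-Kuznetsov and shallow water wave equations.

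## 1 Introduction

A conservation law of an evolution system is an identity $D_t\rho+\mathrm{Div}\,\mathbf J=0$ that holds on solutions. Hereman [10] gave a three-step algorithm for polynomial conservation laws of scaling invariant systems in several space dimensions. It lists the monomials of a chosen rank and discards those that are dependent modulo divergences. It then requires that the Euler operator annihilate $E=-D_t\rho$. Finally, it solves $\mathrm{Div}\,\mathbf J=E$ with the homotopy operator. Poole and Hereman [17] extended and implemented the method.

In two or more dimensions the flux is determined only up to a curl, and it is noted in [10] that the homotopy operator need not return the shortest one. Poole and Hereman [16] remove curl terms by giving undetermined coefficients to the terms of the homotopy flux. This cannot introduce a term that the homotopy flux lacks. Hydon [11] calls a flux *minimal* if no equivalent flux has fewer terms. He inverts the divergence one variable at a time, guided by a ranking heuristic, and obtains minimal fluxes in many examples. A recent tensor package also uses a heuristic search [14]. To our knowledge, none of these methods has a proven bound on the length of its output in terms of the minimum.

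The first step is well understood in one space dimension, where densities have a basis of irreducible monomials [13] and normal forms exist even for fractions [1]. In higher dimensions, densities modulo divergences have been counted with Hilbert series [9]. A basis is found by linear algebra, and a recent implementation of integration by parts has a normal form for quadratic terms only [19].

We improve all three steps.

- **Fluxes.** Theorem 1 computes a shortest flux, and Theorem 2 shows that its exponential cost is optimal under a standard hypothesis. Theorems 3 and 4 give polynomial-time algorithms with guaranteed length.
- **Coefficients.** Theorem 4 also replaces the Euler operator by a test that, for fixed degree, runs in time polynomial in the dimension.
- **Candidate densities.** Theorem 5 lists an irredundant set of monomials by inspection, with no linear algebra.

Section 2 fixes the notation. Section 3 introduces the length of a flux and relates quadratic divergences to graphs. Shortest fluxes are treated in Section 4, short fluxes in any degree in Section 5, and irreducible monomials in Section 6. Section 7 assembles the algorithm and applies it, and Section 8 contains the conclusions.

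## 2 Differential Polynomials and Their Symbols

The space variables are $x_1,\dots,x_n$, with total derivatives $D_1,\dots,D_n$. The dependent variables are $u^1,\dots,u^N$, and their derivatives are $u^j_I$ with $I\in\mathbb N^n$. The unit multi-indices are $e_a$. As in [10], densities and fluxes are polynomials in the $u^j_I$ with no explicit dependence on $\mathbf x$ or $t$. Constant terms are omitted. We write $f\sim g$ if $f-g$ is a divergence.

In statements about running time, coefficients are rational and written in binary. Monomials are written out in full, so degrees and orders are in unary.

**Definition**: A *block* consists of all monomials with the same multiset of dependent variables and the same total derivative count $K=\sum_i I_i\in\mathbb N^n$.

For a monomial $m$, all terms of $D_am$ lie in one block. Inversion of Div therefore splits over the blocks.

We use the symbolic representation of Gel'fand and Dikii [6]. Fix a degree $k$ and put
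$$W=\mathbb R[z_1,\dots,z_k],\qquad s=z_1+\dots+z_k .$$

**Definition**: The *symbol* of the ordered product $u^{j_1}_{I_1}\cdots u^{j_k}_{I_k}$ is the word $(j_1,\dots,j_k)$ together with the tensor $w_1\otimes\dots\otimes w_n$, where $w_a=\prod_i z_i^{(I_i)_a}$.

Symbols span $(\mathbb R^N)^{\otimes k}\otimes W^{\otimes n}$. By the product rule, $D_a$ acts as multiplication by $s$ in the $a$th copy of $W$. We denote this operator by $s_a$.

Forgetting the order of the factors maps symbols onto differential polynomials of degree $k$. Averaging over the $k!$ orders, called *polarization*, is a right inverse of that map. Both maps commute with every $D_a$. Hence $f$ is a divergence if and only if its polarization vanishes in
$$(\mathbb R^N)^{\otimes k}\otimes (W/sW)^{\otimes n}. \tag{1}$$
Moreover, the polynomials of degree $k$ modulo divergences form the space of $S_k$-coinvariants of (1). Polarization multiplies the number of terms by at most $k!$, and forgetting the order does not increase it.

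## 3 Key Concept: The Length of a Flux

**Definition**: The *length* of $\mathbf F=(F_1,\dots,F_n)$ is the total number of monomials in its components. For a divergence $f$, let $\ell(f)$ be the least length of a flux with $\mathrm{Div}\,\mathbf F=f$. A *piece* is a pair $(a,m)$, that is, a monomial $m$ placed in component $a$. It *touches* the monomials that occur in $D_am$.

A piece of degree at most $k$ touches at most $k$ monomials. So, if $f$ has $T$ terms and degree at most $k$, then
$$T\le k\,\ell(f). \tag{2}$$
Also, $\ell(f)$ is the sum of the values of $\ell$ on the blocks of $f$.

**Example**: Let $f=D_1(u_Iv_I)$ with $I=(0,r,\dots,r)$. Then $\ell(f)=1$. The first component of the homotopy flux [10, 15] is
$$\int_0^1\sum_{j}\sum_{J}\frac{1+J_1}{1+|J|}\,D^J\!\left(u^j\mathcal L^{(J+e_1)}_{u^j}f\right)[\lambda\mathbf u]\,\frac{d\lambda}{\lambda},$$
where the $\mathcal L^{(J)}_{u^j}$ are the higher Euler operators.

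Write $\xi^A\eta^B$ for $u_Av_B$, so that $f$ becomes $\hat f=(\xi_1+\eta_1)\xi^I\eta^I$. Then $\mathcal L_u^{(J)}f$ corresponds to $(\partial_\xi^J\hat f)(-\eta,\eta)/J!$. By Taylor's formula, the contribution of $u$ is
$$\frac12\int_0^1(\partial_{\xi_1}\hat f)\big(-\eta+\tau(\xi+\eta),\eta\big)\,d\tau=\frac12\,\eta^I\int_0^1\big(\tau\xi-(1-\tau)\eta\big)^I d\tau .$$
Every monomial $\xi^A\eta^{2I-A}$ with $A\le I$ has a nonzero coefficient. The contribution of $v$ is the mirror image. The two share only $\xi^I\eta^I$, where their signs agree. Thus this component alone has $2(r+1)^{n-1}-1$ terms, although one term suffices.

Quadratic divergences have a simple geometric description. In the block of $u^iu^j$ with derivative count $K$, put
$$m_I=(-1)^{|I|}\,u^i_I\,u^j_{K-I},\qquad 0\le I\le K .$$
Then
$$D_a\big(u^i_I\,u^j_{K-I-e_a}\big)=(-1)^{|I|}\,(m_I-m_{I+e_a}). \tag{3}$$

If $i\ne j$, let $\Gamma$ be the grid graph on $\{I:0\le I\le K\}$. If $i=j$ and every $K_a$ is even, then $m_{K-I}=m_I$, and we let $\Gamma$ be the grid folded by $I\mapsto K-I$. By parity, no edge joins a point to its mirror image. In both cases the monomials of the block correspond to the vertices of $\Gamma$, and the pieces correspond to its edges. For $f=\sum_v c_vm_v$, call $c_v$ the *charge* at $v$.

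**Lemma 1**: *In these two cases, $\ell(f)$ is the least number of edges in a spanning subgraph of $\Gamma$ in which every connected component has total charge zero.*

**Proof**: The differences $m_v-m_w$ along the edges of a connected graph span exactly the combinations of its vertices with coefficient sum zero. Apply this to each component and use (3). ∎

**Example**: Let $f=u_yv_{2xy}+u_{2xy}v_y-2u_xv_{x2y}$. The charges are $-1,-1,2$ at $(0,1),(2,1),(1,0)$. No proper subset has charge zero and no two of the points are adjacent, so at least three edges are needed. Joining the points to $(1,1)$ gives the shortest flux
$$\mathbf F=(u_yv_{xy}+u_{xy}v_y,\;-2u_xv_{xy}).$$

## 4 Shortest Fluxes

### 4.1 An Exact Algorithm

The algorithm is a bounded search, a technique applied to general sparse linear systems by Damaschke [2].

**Theorem 1**: *Let $f$ be a divergence of degree at most $k$ in $n$ space variables, and let $\ell=\ell(f)$. A shortest flux can be computed in time $(2enk^2)^{\ell}$ times a polynomial in $\ell$ and the size of $f$.*

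**Proof**: A piece that touches a given monomial arises by removing one derivative from one of its factors. So at most $nk$ pieces touch each monomial.

Fix a trial length $L\ge T/k$. Start a queue with the pieces that touch a monomial of $f$. Go through the queue in order, and either accept or reject each piece. When a piece is accepted, append all pieces not yet listed that touch one of the monomials it touches.

With $L$ acceptances the queue has at most $nkT+nk^2L\le 2nk^2L$ entries. A run is determined by the positions of the accepted entries. The number of runs is therefore at most
$$\binom{2nk^2L}{L}\le(2enk^2)^L .$$
For each run, solve the linear system $\mathrm{Div}\,\mathbf F=f$ for the coefficients of the $L$ accepted pieces. Increase $L$ from $\lceil T/k\rceil$ until some system is solvable.

It remains to show that this happens at $L=\ell$. Let $S$ be the set of pieces of a shortest flux. Consider the run that accepts a listed piece exactly when it belongs to $S$, and let $S'$ be the accepted set. A piece in $S\setminus S'$ was never listed. It thus touches no monomial of $f$ and no monomial touched by $S'$. Consequently, the part of the flux on $S\setminus S'$ has zero divergence and can be deleted. By minimality, $S'=S$. ∎

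When the algorithm is applied block by block, the exponent is the largest value of $\ell$ on a single block.

### 4.2 Lower Bounds

The Exponential Time Hypothesis (ETH) asserts that, for some $\delta>0$, 3-SAT with $q$ variables cannot be solved in time $O(2^{\delta q})$. We use two known results.

- Under ETH, Subset Sum with $q$ positive integers cannot be decided in time $2^{o(q)}$ times a polynomial in the input size [12].
- It is NP-hard to compute the length of a shortest rectilinear tree through given integer points in the plane, even if the coordinates are polynomially bounded [3, 4]. Some shortest tree uses only the horizontal and vertical lines through the points [8], so it is a subgraph of the unit grid.

**Theorem 2**: *Consider quadratic divergences $f$ in one dependent variable and two space variables, lying in a single block.*

*(a) Under ETH, $\ell(f)$ cannot be computed in time $2^{o(\ell(f))}$ times a polynomial in the size of $f$.*

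*(b) Computing $\ell(f)$ is NP-hard, even for integer coefficients bounded in absolute value by the number of terms.*

**Proof**: Take $K=(2M,2M)$. The folding is injective on the corner $[0,M-1]^2$, where all charges will be placed.

(a) Let $a_1,\dots,a_q$ be positive integers with sum $A$, where $q\ge2$. Let $B$ be the target, with $0<B<A$. Put $P=A+1$, $Q=qP$, and $M=q+3$. Charge the $3q$ points of $[0,q-1]\times[0,2]$ as follows.

- The middle row carries $a_1,\dots,a_q$.
- The top row carries $P$ at $q-1$ points and $-(q-1)P-B$ at the last point.
- The bottom row carries $Q$ at $q-1$ points and $-(q-1)Q-(A-B)$ at the last point.

The total charge is zero, so $f$ is a divergence. Any set of these points has charge $\alpha Q+\beta P+\gamma$ with integers $|\alpha|,|\beta|\le q-1$ and $|\gamma|\le A$. This vanishes only if $\alpha=\beta=\gamma=0$.

Now $\alpha=0$ means that the set contains all or none of the bottom row, and $\beta=0$ means the same for the top row. If it contains neither row, $\gamma=0$ forces it to be empty. If it contains both, $\gamma=0$ forces it to contain every point. The only other sets of charge zero consist of the top row with middle points of sum $B$, or are complements of such sets.

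Hence, in a subgraph as in Lemma 1, the charged points lie in at most two components. They lie in one if no subset of the $a_j$ has sum $B$. With $c$ such components, at least $3q-c$ edges are needed.

If a subset of sum $B$ exists, take the paths along the top and bottom rows. Attach the subset to the top row and the other middle points to the bottom row. This uses $3q-2$ edges. In all cases a spanning tree of the $3q$ points uses $3q-1$ edges. So $\ell(f)=3q-2$ if the instance is solvable and $\ell(f)=3q-1$ otherwise, which proves (a).

(b) Let $p_0,\dots,p_q$ be distinct integer points in $[0,R]^2$. Let $\Lambda\le2qR$ be the length of a shortest rectilinear tree through them. Put $M=R+2qR+2$. Give $p_0$ the charge $-q$ and each other point the charge $1$.

No proper nonempty subset of the points has charge zero. By Lemma 1, $\ell(f)$ is the least number of edges in a connected subgraph of $\Gamma$ that contains them all. Thus $\ell(f)\le\Lambda$.

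Conversely, a connected subgraph with at most $\Lambda$ edges that contains $p_0$ stays within $[0,M-2]^2$. There $\Gamma$ coincides with the unfolded grid. Thus $\ell(f)\ge\Lambda$. ∎

**Remark**: For each such $f$, the equation $u_t+f=0$ is scaling invariant, with weight $1$ for $u,\partial_x,\partial_y$ and weight $4M+1$ for $\partial_t$. It has the conserved density $\rho=u$, whose fluxes are the solutions of $\mathrm{Div}\,\mathbf J=f$. The lower bounds therefore hold within the class of problems treated in [10].

The same $f$ can be used in any dimension $n\ge2$. So Theorem 1 is optimal under ETH, up to the base of the exponential, for all fixed $n\ge2$ and $k\ge2$. Unless P = NP, no polynomial-time choice of ranking or rule for removing curls always gives a minimal flux.

### 4.3 Quadratic Divergences

Goemans and Williamson [7] call a function $h$ from the vertex subsets of a graph to $\{0,1\}$ *proper* under three conditions. It vanishes on the whole vertex set, it is invariant under complementation, and a disjoint union of sets with $h=0$ has $h=0$. For proper $h$, they find in polynomial time a set of edges that leaves every set with $h=1$. Its size is at most twice the least possible.

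**Theorem 3**: *For fixed $n$, a flux of length at most $4\ell(f)$ can be found in polynomial time for every divergence $f$ of degree at most two.*

**Proof**: Each linear term needs exactly one piece.

In a block of $u^iu^j$ with $i\ne j$, the graph $\Gamma$ has polynomial size. Set $h(S)=1$ exactly when the charge of $S$ is nonzero. This function is proper. An edge set leaves every set with $h=1$ if and only if all its components have charge zero. By [7] and Lemma 1 we obtain a flux at most twice as long as the shortest.

If $i=j$, replace each $u^i_Iu^i_J$ by $\frac12(v_Iw_J+v_Jw_I)$. This commutes with the $D_a$ and at most doubles the length of a flux. Apply the previous case, and then put $v=w=u^i$. ∎

## 5 Short Fluxes in Any Degree

We now split the set of space variables in half repeatedly.

**Theorem 4**: *Fix $k$. Let $f$ have $T$ terms, degree at most $k$, and order at most $r$ in each of $n\ge2$ space variables. Put $\hat T=k!\,T$ and $d=\lceil\log_2n\rceil$.*

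*(a) Whether $f$ is a divergence can be decided in polynomial time, with $n$, $N$, and $r$ part of the input.*

*(b) If it is, then in time $\hat T^{\,d}$ times a polynomial one can compute a flux of length at most*
$$\hat T^{\,d}\,\min\{\,r^{k-1},\;k!\,\hat T\,\ell(f)\,\}\;\le\;\big(k\cdot k!\,\ell(f)\big)^{d+2}. \tag{4}$$

The exponent $d+2$ equals $3$ in 2D and $4$ in 3D, for every degree. The right side of (4) does not depend on the order or on the number of dependent variables.

The proof uses three lemmas. In the first two, $V_a\subset W$ is spanned by finitely many monomials and $U_a\subset V_a$ is a subspace. The first lemma is a standard fact about product tensors. Identity tests of this kind are due to Raz and Shpilka [18].

**Lemma 2**: *Let $w^{(i)}=w^{(i)}_1\otimes\dots\otimes w^{(i)}_n$ with $w_a^{(i)}\in V_a$. Let $G_a$ be the Gram matrix of the classes of the $w^{(i)}_a$, for any inner product on $V_a/U_a$. Then $\sum_i c_iw^{(i)}$ vanishes in $\bigotimes_aV_a/U_a$ if and only if $G\mathbf c=0$, where $G$ is the entrywise product of $G_1,\dots,G_n$.*

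**Proof**: $G$ is the Gram matrix of the tensor products. The kernel of a real Gram matrix is the space of linear relations among the vectors. ∎

**Lemma 3**: *Suppose that every element of every $U_a$ has the form $sq$, where $q$ has at most $\beta$ terms. Let $g\in\bigotimes_aV_a$ have at most $p$ terms and vanish in $\bigotimes_aV_a/U_a$. Then $g=\sum_as_aH_a$, where the $H_a$ have at most $p^{\lceil\log_2n\rceil}\beta$ terms in total.*

**Proof**: For $n=1$ this is the hypothesis. For $n>1$, split the directions into two groups of size at most $\lceil n/2\rceil$. Write $g=\sum_ic_i\,A_i\otimes B_i$ with monomials $A_i$ and $B_i$.

Choose a maximal index set $\mathcal I$ such that the $A_l$, $l\in\mathcal I$, are independent in the quotient for the first group. For $i\notin\mathcal I$, the class of $A_i$ equals that of some $\sum_{l\in\mathcal I}\gamma_{il}A_l$. Then
$$g=\sum_{i\notin\mathcal I}c_i\Big(A_i-\sum_{l\in\mathcal I}\gamma_{il}A_l\Big)\otimes B_i+\sum_{l\in\mathcal I}A_l\otimes\Big(c_lB_l+\sum_{i\notin\mathcal I}c_i\gamma_{il}B_i\Big). \tag{5}$$

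Each parenthesis in the first sum vanishes in the quotient for the first group. Since $g$ vanishes in the full quotient and the $A_l$ are independent, each parenthesis in the second sum vanishes in the quotient for the second group.

There are at most $p$ parentheses. Each has at most $p$ terms and is tensored with a single monomial. The claim follows by induction. ∎

**Lemma 4**: *Let $Y^0$ be a space of polynomials of dimension at most $p$, and let $L\ge1$. In polynomial time one can find a subspace $Y\subset Y^0$ that involves at most $pL$ monomials and contains every element of $Y^0$ with at most $L$ terms.*

**Proof**: The coefficient of each monomial is a linear functional on $Y^0$. In each of $L$ rounds, select a maximal independent set among the functionals not yet selected. Let $Y$ be the common kernel of the unselected functionals. At most $pL$ functionals are selected, so $Y$ involves at most $pL$ monomials.

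Suppose that $q\in Y^0\setminus Y$. Some unselected functional is nonzero on $q$. It lies in the span of each of the $L$ selected sets. So each of these disjoint sets contains a functional that is nonzero on $q$, and $q$ has at least $L+1$ terms. ∎

**Proof of Theorem 4**: Polarize $f$, and split the result by degree, word, and derivative count. The parts have at most $\hat T$ terms in total. Let $g$ be one part, with $p$ terms. We write $k$ for its degree, since all bounds increase with $k$.

Let $V_a$ be the span of the $a$th tensor factors of the monomials of $g$, and put
$$Y_a^0=\{q\in W: sq\in V_a\}.$$
Then $\dim Y^0_a\le p$. Every $q\in Y^0_a$ is homogeneous of one fixed degree, and its degree in each $z_i$ is less than $r$. So $Y^0_a$ involves at most $r^{k-1}$ monomials, and it can be computed in polynomial time.

(a) Take $U_a=sY^0_a=V_a\cap sW$. Then $\bigotimes_aV_a/U_a$ injects into $(W/sW)^{\otimes n}$. By (1), $f$ is a divergence if and only if every part $g$ passes the test of Lemma 2.

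(b) For $L=1,2,\dots$, apply Lemma 4 to each $Y^0_a$ to obtain $Y_a$, and put $U_a=sY_a$. Stop at the first $L$ for which $g$ vanishes in $\bigotimes_aV_a/U_a$. This happens by $L=r^{k-1}$, because then $Y_a=Y^0_a$.

It also happens by $L=k!\,\ell(f)$. Indeed, polarizing a shortest flux gives $g=\sum_as_aH_a$, where each $H_a$ has at most $k!\,\ell(f)$ terms. Let $Z_a$ be the span of the $a$th tensor factors of the monomials of $H_a$. Then $g$ vanishes in $\bigotimes_aW/sZ_a$, hence in its subspace $\bigotimes_aV_a/(V_a\cap sZ_a)$. Elements of $Z_a$ have at most $k!\,\ell(f)$ terms. For this value of $L$, Lemma 4 therefore gives $V_a\cap sZ_a\subset sY_a$.

Now apply Lemma 3 with $\beta=\min\{r^{k-1},\,p\,k!\,\ell(f)\}$. Add the results for all parts and forget the order of the factors. Since $d\ge1$, the length is at most the left side of (4). The right side follows from (2).

The recursion (5) has depth $d$ and at most $p^d$ leaves. At each node, $\mathcal I$ and the $\gamma_{il}$ are computed from a Gram matrix as in Lemma 2. The $\gamma_{il}$ are ratios of minors of that matrix with a common denominator, and they do not depend on the $c_i$. Each level thus adds only polynomially many bits to the coefficients. ∎

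**Remark**: The test in (a) is linear in the coefficients of $f$. These may therefore contain undetermined constants and parameters. By contrast, the Euler operator applied to the single monomial $u_{(r,\dots,r)}vw$ already produces $(r+1)^n$ terms.

## 6 Irreducible Monomials

Let $n\le3$. Fix any total order, called the *ranking*, on the variables $u^j_I$.

**Definition**: Let $m$ be a monomial of degree $k\ge2$. Its *gap* in direction $a$ is the largest $x_a$-order among its $k$ factors minus the second largest, counted with multiplicity.

Suppose that no gap exceeds $1$. A direction with gap $1$ is *critical*, and the factor of largest order in that direction is its *pivot*. The *core* of $m$ is obtained by removing one $x_a$-derivative from the pivot of $a$, for every critical $a$. Equal factors of the core form a *class*.

For critical $a$, let $B_a$ be the set of factors of the core with the largest $x_a$-order. It is a union of classes and contains the pivot of $a$. The highest-ranked class in $B_a$ is the *home* of $a$. We say that $a$ is *at home* if its pivot lies in that class. Otherwise $a$ *visits* the class that contains its pivot.

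**Definition**: The monomial $m$ is *irreducible* if no gap exceeds $1$ and every class $C$ of its core satisfies the following conditions.

1. If $C$ has visitors, no direction at home in $C$ has the same pivot as the visitor with the smallest index.
2. If $C$ has no visitors, the directions at home in $C$ have distinct pivots, and their number is not $1$.

A monomial of degree one is irreducible if it is undifferentiated.

**Example**: For $n=N=1$, a monomial of degree at least two is irreducible exactly when its highest derivative occurs at least twice. This is the rule of [13]. In 2D, both $u_xu_y$ and $uu_{xy}$ have core $u^2$, with $x$ and $y$ at home. The first is irreducible and the second is not.

**Theorem 5**: *For $n\le3$ and any $N$, the irreducible monomials form a basis of the differential polynomials modulo divergences.*

**Proof**: Degree one is clear, so let $k\ge2$. We filter by sorted exponent vectors, as Garsia and Stanton [5] did in invariant theory. Throughout, we use that tensor products and coinvariants of finite groups are exact over $\mathbb R$.

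*One direction.* The *shape* of $z^\alpha$ is the vector $\alpha$ sorted in decreasing order. Order the shapes lexicographically, and let $W_\nu$ be the span of the monomials of shape $\nu$. If $z^\alpha$ has shape $\nu$, then
$$s\,z^\alpha=\sum_{i:\,\alpha_i=\nu_1}z^{\alpha+e_i}+\text{terms of lower shape}. \tag{6}$$
The displayed sum has shape $\nu+e_1$, and distinct $\alpha$ give disjoint sums. The map $\nu\mapsto\nu+e_1$ is strictly increasing. So the highest-shape part of any element of $sW$ is a combination of such sums.

Consequently, the graded piece $Q_\nu$ of $W/sW$ is $W_\nu$ modulo these sums. It equals $W_\nu$ if $\nu_1=\nu_2$, and it is zero if $\nu_1\ge\nu_2+2$. If $\nu_1=\nu_2+1$, then
$$Q_\nu=\bigoplus_{\alpha}\mathbb R^{B(\alpha)}/\mathbf 1 .$$
Here $\alpha$ has shape $\nu-e_1$, and $B(\alpha)$ is the set of positions of its largest entries. The basis vectors of $\mathbb R^{B(\alpha)}$ are the choices of pivot, and $\mathbf 1$ is their sum.

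*All directions.* Filter (1) by $n$-tuples of shapes and take coinvariants. It suffices to show that the irreducible monomials with given shapes form a basis of the corresponding graded piece. That piece is zero if some gap exceeds $1$. Otherwise it is the direct sum, over the cores, of the coinvariants of
$$\bigotimes_{a\ \mathrm{critical}}\mathbb R^{B_a}/\mathbf 1$$
under the stabilizer $\prod_CS_C$ of the core. The monomials with a given core correspond to the orbits of this group on the choices of pivots.

The space $\mathbb R^{B_a}/\mathbf 1$ contains $\bigoplus_C\mathbb R^C$ as a submodule, where $C$ runs over the classes in $B_a$ other than the home of $a$. The quotient is $\mathbb R^{\mathrm{home}}/\mathbf 1$. Filtering once more, we may fix the class of every pivot. The problem then factors over the classes. A class of size $\mu$, with $v$ visitors and $h$ directions at home, contributes the $S_\mu$-coinvariants of
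$$(\mathbb R^\mu)^{\otimes v}\otimes(\mathbb R^\mu/\mathbf 1)^{\otimes h}. \tag{7}$$

*Classes with visitors.* For any $i$, the vectors $e_l$ with $l\ne i$ form a basis of $\mathbb R^\mu/\mathbf 1$. So, if $v\ge1$, the tensors
$$e_{i_1}\otimes\dots\otimes e_{i_v}\otimes e_{l_1}\otimes\dots\otimes e_{l_h},\qquad l_1,\dots,l_h\ne i_1,$$
form a basis of (7). The group permutes this basis, so its orbits give a basis of the coinvariants. This is condition 1.

*Classes without visitors.* Let $v=0$, and denote the coinvariants of (7) by $X(h,\mu)$. For $h=0$ this space is $\mathbb R$. For $h\ge1$ it is spanned by the symbols $[\pi]$, where $\pi$ is the partition of the $h$ directions by equal pivots and has at most $\mu$ parts. Summing over the pivot of one direction gives
$$\mu[a]=0,\qquad [ab]+(\mu-1)[a|b]=0,\qquad [abc]+(\mu-1)[ab|c]=0 .$$
For $\mu\ge2$ it also gives $[ab|c]+[a|bc]+(\mu-2)[a|b|c]=0$ and its cyclic permutations. These three equations yield $[ab|c]=-\frac{\mu-2}{2}[a|b|c]$. Any symbol with more than $\mu$ parts has coefficient zero in these relations.

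Thus $X(1,\mu)=0$. For $h=2,3$, the space is zero if $\mu<h$, and otherwise it is spanned by the symbol with distinct pivots. That symbol is nonzero. Indeed, the invariant functional
$$e_{l_1}\otimes\dots\otimes e_{l_h}\mapsto\sum_{i=1}^\mu\prod_{b=1}^h\Big(\delta_{i,l_b}-\frac1\mu\Big)$$
is well defined on (7). On distinct pivots it equals $-1/\mu$ for $h=2$ and $2/\mu^2$ for $h=3$. This is condition 2. ∎

Every relation used in the proof is the leading part (6) of a total derivative $D_am'$. Subtracting these derivatives reduces any $f$, in finitely many steps, to its unique combination $\mathrm{NF}(f)$ of irreducible monomials. In particular, $f$ is a divergence if and only if $\mathrm{NF}(f)=0$.

**Remark**: The assumption $n\le3$ entered only through $h\le3$. For larger $n$ the theorem holds if, for $h\ge4$, condition 2 requires $\pi$ to lie in a fixed set of partitions giving a basis of $X(h,\mu)$.

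For $\mu\ge h$, the partitions without singletons form such a set. They span, because summing over the pivot of a singleton expresses $[\pi]$ through partitions with fewer parts. For the dimension, note that $\mathbb R^\mu\cong\mathbb R\oplus\mathbb R^\mu/\mathbf 1$ makes $\sum_j\binom hj\dim X(j,\mu)$ equal to the number of partitions of an $h$-element set. The numbers of partitions without singletons satisfy the same identity, so they equal the dimensions by induction.

The finitely many pairs with $\mu<h\le n$ require a table that depends only on $n$. We have no closed form for it.

## 7 Computation of Conservation Laws

The results combine into the following version of the direct method.

**Step 1: Build the candidate density.** List the irreducible monomials of the chosen rank, including powers of any weighted parameters. Combine them with constants $c_i$. By Theorem 5, no density is missed and none is represented twice.

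**Step 2: Determine the constants.** Compute $E=-D_t\rho$ on solutions. Require $\mathrm{NF}(E)=0$, or use the test in Theorem 4(a). Either gives a linear system for the $c_i$.

**Step 3: Invert the divergence.** Split $E$ into blocks. Theorem 1 gives a shortest flux for each block. For blocks that are too large for it, Theorems 3 and 4 give fluxes of guaranteed length.

### 7.1 The Zakharov-Kuznetsov Equation

Consider
$$u_t+uu_x+u_{3x}+u_{x2y}=0,$$
where $u$ has weight $2$ and $\partial_x,\partial_y$ have weight $1$. Rank $u_x$ and $u_y$ above $u$. Four of the twelve monomials of rank $6$ are irreducible, so
$$\rho=c_1u^3+c_2u_x^2+c_3u_xu_y+c_4u_y^2 .$$
Then
$$E\sim(3c_1u^2-2c_2u_{2x}-2c_3u_{xy}-2c_4u_{2y})(uu_x+u_{3x}+u_{x2y}).$$
The quadratic and quartic parts are divergences. For the cubic part, integration by parts gives
$$u^2u_{3x}\sim-2uu_xu_{2x}\sim u_x^3,\qquad -2uu_xu_{xy}\sim u_x^2u_y,\qquad u^2u_{x2y}\sim-2uu_xu_{2y}\sim u_xu_y^2 .$$
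The last monomial in each chain is irreducible. Hence
$$\mathrm{NF}(E)=(3c_1+c_2)u_x^3+c_3u_x^2u_y+(3c_1+c_4)u_xu_y^2 .$$
Up to scale and divergences, the only density of rank $6$ is thus the known one, $\frac13u^3-u_x^2-u_y^2$.

### 7.2 The Shallow Water Wave Equations

The shallow water system in [10] has velocity $(u,v)$, depth $h$, potential temperature $\theta$, and rotation rate $\Omega$. For the density $\rho=(2\Omega-u_y+v_x)\theta$, the expression $E$ computed there can be written as
$$E=D_x(u\rho)+D_y(v\rho)+\tfrac12\theta(\theta_xh_y-\theta_yh_x).$$
The homotopy operator returns a flux with $16$ terms.

The six terms of $(u\rho,v\rho)$ give six different blocks of $E$, each with $\ell=1$. The remaining part of $E$ is a seventh block. It needs at least two pieces, because its coefficients have opposite signs, whereas the divergence of one piece has coefficients of a single sign. Two pieces suffice, so $\ell(E)=8$, and
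$$\mathbf J=\big(u\rho+\tfrac14\theta^2h_y,\;\;v\rho-\tfrac14\theta^2h_x\big)$$
is a shortest flux. This formula can also be found by hand. The algorithm of Theorem 1 produces a flux of this length and certifies its minimality with $L\le2$ in every block.

## 8 Conclusions

For fixed degree and fixed dimension $n\ge2$, a shortest polynomial flux can be found in time $2^{O(\ell)}$ times a polynomial, and under ETH this is optimal. The obstruction appears already for quadratic scalar equations, where the problem contains the rectilinear Steiner tree problem. In polynomial time one still obtains a flux whose length is bounded in terms of the shortest one. The homotopy operator has no such bound. In up to three dimensions, the candidate density can be written down directly from the irreducible monomials.

The results have the following limits. Length is minimized for a given density, over polynomial fluxes without explicit dependence on $\mathbf x$ and $t$. Replacing the density by an equivalent one may shorten the flux further. The constants in Theorem 4 grow quickly with the degree, and we do not know whether a constant-factor approximation exists in degree three or higher. The algorithms have not been implemented, and no timings are claimed.
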